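\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\oo}{\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\LXi}{\mathbf L\Xi}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\asc}{asc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
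\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul--Ringel duality beyond the stable range]{Sheaf cohomology and Koszul--Ringel duality\\ beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05, 20G10, 14M15}
\keywords{Flag varieties, Koszul duality, Ringel duality, stable cohomology, Weyl functors}

\begin{abstract}
Raicu and VandeBogert showed that for a polynomial functor $\mc P$ of degree $d$, Koszul--Ringel duality computes the cohomology of $\mc P(\Omega)$ on $\PP^N$ when $N\geq d$. We remove the stability hypothesis, and extend the result to every homogeneous vector bundle on every partial flag variety of $\GL_n$, over any commutative ring: the duality exchanges sheaf cohomology with the rational cohomology of an explicit group. On $\PP^N$ the original formula holds for every $d$ in all degrees below $N$, and this bound is sharp. We also find a cyclic symmetry for the stable cohomology of line bundles, and deduce from it a duality for $\Ext$ groups between Weyl functors. In positive characteristic we prove a duality for the stable cohomology of all Schur functors, which applied twice gives the known periodicity theorem.
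\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In characteristic zero, the Borel--Weil--Bott theorem describes the cohomology of every irreducible homogeneous bundle on a flag variety. In positive characteristic, or over the integers, the problem is open already for line bundles. Raicu and VandeBogert proved that this cohomology stabilizes as the dimension grows \cite{RV1}, and then identified stable cohomology on projective space in terms of strict polynomial functors. If $\mc P$ is such a functor, of degree $d$ over a commutative ring $\kk$, and if $\Xi$ is the Koszul--Ringel functor of \cite{Cha,Kra,Tou}, then \cite[Theorem~1.1]{RV2} asserts that
\begin{equation}\label{eq:RV}
 H^j\left(\PP^N,\mc P(\Omega\oo V)\right)=\mathbf L_{d-j}\Xi(\mc P)(V)\qquad\text{for }N\geq d.
\end{equation}
Here the variety is a projective space, its dimension is large, and the bundle is untwisted. We lift all three restrictions. More precisely,
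\begin{itemize}
 \item we express through Koszul--Ringel duality the cohomology of every homogeneous bundle on every partial flag variety of $\GL_n$, together with its group action;
 \item we determine the degrees in which \eqref{eq:RV} holds without the hypothesis $N\geq d$;
 \item we show that stable cohomology of line bundles obeys Bott's rule for a cyclic permutation, and derive new identities between $\Ext$ groups of Weyl functors;
 \item in characteristic $p$, we establish a degree-reversing duality for the stable cohomology of arbitrary Schur functors.
\end{itemize}

\medskip

\noindent{\bf Koszul duality and cohomology on flag varieties.} A \defi{$t$-flag} is a chain $X=(X_0\subseteq\cdots\subseteq X_t)$ of finitely generated projective $\kk$-modules with split inclusions. We write $\Hom(X,X')$ for the module of maps $X_t\to X'_t$ that send each $X_i$ into $X'_i$. The category of strict polynomial functors of degree $d$ on $t$-flags has the divided powers $D^d\Hom(X,-)$ as projective generators. We let $\Xi$ be its colimit-preserving endofunctor given on the generators by
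\begin{equation}\label{eq:Xi}
 \Xi\left(D^d\Hom(X,-)\right)=\bw^d\left(\Hom(-,X)^\vee\right).
\end{equation}
For $t=0$ this is the functor in \eqref{eq:RV}. In that case $\LXi$ is an equivalence, and we denote its quasi-inverse by $\Theta$.

Fix $t\geq1$ and coordinate submodules $0=Q_0\subset Q_1\subset\cdots\subset Q_t=Q=\kk^r$, with stabilizer $H\subseteq\GL(Q)$. Let $W=\kk^{r+s}$ with $s\geq1$, and let $Y^\circ\subset Y=\Hom(W,Q)$ be the locus of surjective maps $\phi$. The quotient
\[Fl=Y^\circ/H\]
is a partial flag variety of $\GL(W)$, and all of them arise in this way. Its tautological $t$-flag $\mc R$ has terms $\mc R_i=\phi^{-1}(Q_i)$, and $\mc R_0$ has rank $s$.

Let $M$ be a strict polynomial functor on $t$-flags, equipped with a (possibly trivial) rational action of $H$ by natural transformations. Using the diagonal action, $M(\mc R)$ descends from $Y^\circ$ to a sheaf on $Fl$. On the algebraic side, for a finitely generated projective module $V$ the group $H\ltimes\Hom(V,Q)$ acts on the $t$-flag
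\[E(V)=(Q_1\subseteq\cdots\subseteq Q_t\subseteq Q\oplus V),\]
and we form the rational cohomology complex
\begin{equation}\label{eq:K}
 \mc K_M(V)=\RG\Bigl(H\ltimes\Hom(V,Q),\ \LXi(M)\bigl(E(V)\bigr)\Bigr).
\end{equation}
Our main result says that $\mc K_M$ is the Koszul--Ringel dual of sheaf cohomology.

\begin{theorem}\label{thm:main}
Let $\kk$ be a commutative ring. Suppose that $M$ has degree $d$, and that the scalar matrices in $H$ act on $M$ with weight $a$. Then $\mc K_M$ is quasi-isomorphic to a complex of strict polynomial functors of degree $d+a$ (to zero if $d+a<0$), and there is a morphism
\[\gamma:\Theta(\mc K_M)(W)[a]\lra\RG\left(Fl,M(\mc R)\right)\]
in the derived category of $\GL(W)$-modules, natural in $M$. Moreover:
\begin{enumerate}
 \item $H^j(\gamma)$ is bijective for $j<s$ and injective for $j=s$.
 \item If all weights of the $H$-action on $M$ have entries $\geq-s$, then $\gamma$ is an isomorphism.
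 \item Every $\GL(W)$-equivariant vector bundle on $Fl$ is, after tensoring with a power of the character $\det W$, a finite direct sum of bundles $M(\mc R)$ to which \textup{(2)} applies.
\end{enumerate}
\end{theorem}

Parts (2) and (3) together cover all homogeneous bundles in all cohomological degrees. The bounds in (1) and (2) are optimal on every flag variety (Example~\ref{ex:sharp}).

For the bundles that occur most often, \eqref{eq:K} involves only the usual Koszul--Ringel functor. If $M(X)=A\oo\mc P(X_0)$ for an $H$-module $A$, a class which includes all line bundles up to a power of $\det W$, then
\begin{equation}\label{eq:APR}
 \LXi(M)\bigl(E(V)\bigr)=A\oo\LXi(\mc P)(Q\oplus V).
\end{equation}
For instance, let $\mc K_e(V)$ be the part of degree $e$ in $V$ of $\RG\left(V^\vee,\LXi(\mc P)(\kk\oplus V)\right)$, where $V^\vee$ is viewed as an additive group. The case $r=1$ of the theorem gives
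\begin{equation}\label{eq:table}
 H^j\left(\PP^N,\mc P(\Omega)(e)\right)=H^{j+e-d}\left(\Theta\mc K_e\right)(W)\qquad\text{if }j<N\text{ or }e\geq d-N.
\end{equation}
For the untwisted cotangent bundle we get the following extension of \eqref{eq:RV}.

\begin{corollary}\label{cor:Omega}
Let $\mc P$ be a strict polynomial functor of degree $d$, and let $\mf h$ be the Lie algebra of $H$. If $j<s$ or $d\leq s$, then
\[H^j\left(Fl,\mc P(\Omega_{Fl}\oo V)\right)=H^{j-d}\left(H,\LXi(\mc P)(\mf h^\vee\oo V)\right).\]
On projective space, for all $d$ and all $N\geq1$, the natural map
\[\mathbf L_{d-j}\Xi(\mc P)(V)\lra H^j\left(\PP^N,\mc P(\Omega\oo V)\right)\]
is bijective for $j<N$ and injective for $j=N$. Over a field, it is bijective for $j=N$ if and only if $d\leq N$ or $\mc P(\Omega\oo V)=0$.
\end{corollary}

Over a field, the character of $H^N$ is then determined by the Euler characteristic. Each stable calculation in \cite{RV1} for a bundle $\mc P(\Omega)$ therefore gives its cohomology characters on projective spaces of all dimensions.

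\begin{remark}\label{rem:earlier}
Besides \cite{RV2}, the closest earlier work is that of Efimov \cite{Efi}, who relates two dual semiorthogonal decompositions of a Grassmannian over $\ZZ$ by Koszul duality (see also \cite{BLV}). This amounts to Theorem~\ref{thm:main}(2) for $t=1$, $d+a=0$ and $M(X)=A\oo\mc P(X_0)$, when the relevant partitions fit in the rectangle associated with the Grassmannian. In that situation, as in \eqref{eq:RV}, the cohomology has a trivial group action. Over a field, it is known that the action on $H^j(\PP^N,\mc P(\Omega))$ is trivial also for $j<N$ and arbitrary $d$ (see \cite{RV1} and \cite[Theorem~4.1]{GRV}). Our proof builds on Touz\'e's description of Ringel duality by derived functors in the sense of Dold and Puppe \cite{Tou,DP}. Polynomial functors of two-term complexes are used in related ways in \cite{TW,Jia}, and for $\mc P=\bw^d$ the first formula in Corollary~\ref{cor:Omega} corresponds to the Hodge cohomology of $BH$ \cite{Tot}. We note that \eqref{eq:table} is not a closed formula for characters. Finding one is \cite[Problem~4.4]{GRV}, which is solved for divided powers in \cite{KMRR} and which we do not settle.
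\end{remark}

\medskip

\noindent{\bf A cyclic symmetry for line bundles.} Let $Fl_n$ be the complete flag variety, and let $\rho=(n-1,\dots,1,0)$. For a word $x\in\ZZ^n$ we set
\[\ang x=\RG\left(Fl_n,\mc O(x-\rho)\right).\]
In characteristic zero, permuting the letters of $x$ only shifts $\ang x$, but this fails in characteristic $p$. We call $x$ \defi{balanced} if $0\leq x_i\leq n-1$ for all $i$ and $\sum x_i=\binom n2$. For every weight $\lambda$ with $|\lambda|=0$, the stable cohomology complex $\RG_{st}(\lambda)$ of \cite{RV1} equals $\ang x$ for some balanced word (Lemma~\ref{lem:stable}).

\begin{theorem}\label{thm:cyclic}
If $x\in\ZZ^n$ is balanced, then over any commutative ring
\[\ang{x_2,\dots,x_n,x_1}\simeq\ang{x_1,\dots,x_n}[n-1-2x_1].\]
For $\kk=\ZZ$ and $n\geq4$, the permutations of the $n$ positions that preserve the set of balanced words with $\ang x\neq0$ form exactly the dihedral group of order $2n$.
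\end{theorem}

The bounds on the letters are needed, since over $\ZZ$ we have $\ang{0,3,0}\neq0=\ang{3,0,0}$. Theorem~\ref{thm:main} realizes every $\Ext$ group between Weyl functors $\bW_\lambda$ as the cohomology of a balanced word, so we can transport the symmetry to representation theory. We write $\lambda'$ for the conjugate partition, and $C^\vee=\RHom_\kk(C,\kk)$.

\begin{theorem}\label{thm:Ext}
The following hold over any commutative ring.
\begin{enumerate}
 \item If $\lambda,\mu$ are partitions of $d$ with at most $s$ rows and $r$ columns, then
 \[\RG_{st}(-\mu'_r,\dots,-\mu'_1,\lambda_1,\dots,\lambda_s)\simeq\RHom(\bW_\mu,\bW_\lambda)^\vee[-d].\]
 \item If $a,z,u,v$ are positive integers and $c=az-uv$ satisfies $0\leq c\leq z$, then
 \[\RHom\left(\bW_{(a^{z+u})},\bW_{((a+v)^u,1^c)}\right)\simeq\RHom\left(\bW_{(a^{z+v})},\bW_{((a+u)^v,1^c)}\right)^\vee[-uv].\]
\end{enumerate}
\end{theorem}

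When $\mu=(1^d)$ and $\kk$ is a field, (1) is the $\Ext$ formula of \cite[Theorem~1.1]{RV2} for Schur functors. The case $a=u=1$ of (2) is the duality between hooks and two-column partitions, which was proved in \cite{RV1} over a field and follows from \cite{FRRZY} over $\ZZ$. The symmetry also gives a short proof of the invariance of $\Ext$ groups under sliding hooks (Example~\ref{ex:hooks}).

\medskip

\noindent{\bf A duality for all Schur functors.} Every partition with $\ell$ parts has the form $(1^\ell)+\nu$, where $\nu$ is obtained by deleting the first column. In characteristic $p$, transposing $\nu$ reverses the stable cohomology $H^j_{st}(\bS_\lambda)=H^j(\PP^N,\bS_\lambda\Omega)$, $N\gg0$, provided that the first column is adjusted correctly.

\begin{theorem}\label{thm:transpose}
Let $\kk$ be a field of characteristic $p>0$, let $\nu$ be a non-empty partition, and let $q>|\nu|$ be a power of $p$. If $\ell\geq\nu'_1$, $m\geq\nu_1$, and $q$ divides $\ell+m+|\nu|+1$, then
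\[H^j_{st}\left(\bS_{(1^\ell)+\nu}\right)\simeq H^{\ell+m+|\nu|-j}_{st}\left(\bS_{(1^m)+\nu'}\right)^\vee\qquad\text{for all }j.\]
\end{theorem}

A suitable $m$ exists for every $\ell$ and $\nu$. Using the same $m$ for $\ell$ and for $\ell+q$, we recover the periodicity $H^j_{st}(\bS_\mu)\simeq H^{j+q}_{st}(\bS_{(\mu,1^q)})$, where $\mu=(1^\ell)+\nu$. This was conjectured in \cite{GRV} and deduced in \cite[Theorem~1.2]{RV2} from \cite{MS}. When $\nu$ is a single row or column, Theorem~\ref{thm:transpose} follows from the hook duality together with the identities for arithmetic complexes in \cite[Section~2]{GRV} and \cite{FRRZY}.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} contains a cosimplicial model for $\LXi$ and some facts about line bundles. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:Omega} in Section~\ref{sec:main}, Theorems~\ref{thm:cyclic} and~\ref{thm:Ext} in Section~\ref{sec:cyclic}, and Theorem~\ref{thm:transpose} in Section~\ref{sec:transpose}.

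\section{Preliminaries}\label{sec:prelim}

Complexes are graded cohomologically, with $C[1]^j=C^{j+1}$. We refer to \cite{Jan} for rational cohomology, induction, Kempf vanishing and good filtrations.

\subsection{Strict polynomial functors on flags}

A strict polynomial functor of degree $d$ on $t$-flags is a $\kk$-linear functor to $\kk$-modules from the category with objects the $t$-flags and morphisms $D^d\Hom(X,X')$. For a commutative $\kk$-algebra $R$, an element $f\in\Hom(X,X')\oo R$ induces through $f^{\oo d}$ a map $M(X)\oo R\to M(X')\oo R$. Thus $M$ can be applied to flags of vector bundles. A family of maps is a morphism of strict polynomial functors exactly when it is natural for all such $R$ and $f$. All our constructions commute with extension of scalars, and ``natural'' is meant in this sense.

For $t=0$, the functor $\LXi$ is an autoequivalence of the unbounded derived category, and $\LXi(\bW_\lambda)=\bS_{\lambda'}$ \cite[Section~4]{Kra}. Together with Kuhn duality this gives
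\begin{equation}\label{eq:Extsym}
 \RHom(\bW_\mu,\bW_\lambda)=\RHom(\bS_{\mu'},\bS_{\lambda'})=\RHom(\bW_{\lambda'},\bW_{\mu'}).
\end{equation}
These complexes are perfect and commute with base change. Each of them can be computed in $\GL_n$-modules, by evaluating on $\kk^n$, as soon as its two partitions have at most $n$ parts \cite{AB,Don}.

\subsection{A cosimplicial model for Koszul--Ringel duality}

We identify a cosimplicial module with its normalized complex. Let $[m]=\{0,\dots,m\}$. For a module $A$, the modules $A^{\oplus[m]}$ form a cosimplicial module, in which $\theta:[m]\to[m']$ acts by $(\theta_*v)_j=\sum_{\theta(i)=j}v_i$. Its normalized complex is an isomorphism $A\to A$, so it is contractible. Recall that an arbitrary functor, applied degreewise, preserves cosimplicial homotopy equivalences \cite{DP}.

For a $t$-flag $E$ we set $E_{-1}=0$, and we define a cosimplicial $t$-flag $\wt E^\bullet$ by
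\[\wt E^m_i=\left\{(v_0,\dots,v_m)\in E_t^{\oplus[m]}:\ v_0+\cdots+v_m\in E_{i-1}\right\}.\]
When $t=0$ and $E=V$, the module $\wt V^m$ consists of the tuples with sum zero. In that case the next lemma is a cosimplicial form of the main theorem of \cite{Tou}.

\begin{lemma}\label{lem:model}
For every complex $M$ of strict polynomial functors of degree $d$ on $t$-flags, there is a natural isomorphism $\LXi(M)(E)\simeq M(\wt E^\bullet)[d]$. Moreover, if $\mc P$ is a strict polynomial functor on modules and $X$ is a $t$-flag, then
\begin{equation}\label{eq:composite}
 \LXi\bigl(\mc P\circ\Hom(X,-)\bigr)(E)\simeq\LXi(\mc P)\left(\Hom(E,X)^\vee\right).
\end{equation}
\end{lemma}

\begin{proof}
The coordinates $f_j=v_j+\cdots+v_m$ identify $\wt E^m$ with $\wt E^0\oplus E_t^{\oplus m}$, and each codegeneracy forgets one of $f_1,\dots,f_m$. For a single functor $M$, the normalized complex therefore consists in degree $m$ of the part of $M(\wt E^m)$ that has positive degree in each of the $m$ copies of $E_t$. This vanishes for $m>d$. So $T(M)(E)=M(\wt E^\bullet)[d]$ is a complex in degrees $-d,\dots,0$, whose terms are exact and colimit-preserving in $M$.

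Let $L=\Hom(E,X)^\vee$. The trace pairing gives a split exact sequence
\[0\lra\mf n\lra\Hom_\kk(X_t,E_t)\lra L\lra0,\qquad\mf n=\{g:\ g(X_i)\subseteq E_{i-1}\text{ for all }i\}.\]
Now $\Hom(X,\wt E^m)$ consists of the tuples $(g_0,\dots,g_m)$ whose sum lies in $\mf n$. The natural map $\Hom(X,\wt E^\bullet)\to\wt L^\bullet$ is thus a split surjection with kernel $\mf n^{\oplus[\bullet]}$, hence a homotopy equivalence. We get a natural quasi-isomorphism
\begin{equation}\label{eq:homotopy}
 \mc P\bigl(\Hom(X,\wt E^\bullet)\bigr)\lra\mc P(\wt L^\bullet).
\end{equation}

In the coordinates $f_j$, the complex $D^d(\wt L^\bullet)$ is dual to the degree $d$ part of the bar complex of $\Sym(L^\vee)$. By the Koszul resolution, it has cohomology only in degree $d$. That cohomology is the quotient of $L^{\oo d}$ by the images of the $L^{\oo i}\oo D^2L\oo L^{\oo(d-i-2)}$, which is $\bw^dL$. Comparing with \eqref{eq:Xi}, we see that $H^0T=\Xi$, and that $T(M)\to\Xi(M)$ is a quasi-isomorphism when $M$ is projective. Since $T$ is exact and has finite length, it preserves quasi-isomorphisms, and it agrees with $\Xi$ on all complexes of projectives. Hence $T=\LXi$, and \eqref{eq:composite} follows from \eqref{eq:homotopy}.
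\end{proof}

We always compute $\LXi$ with this model. Being functorial, it carries the group action required in \eqref{eq:K}. Taking $X=(\kk\subseteq\cdots\subseteq\kk)$ in \eqref{eq:composite} proves \eqref{eq:APR}.

\subsection{Line bundles and stable cohomology}\label{subsec:line}

Here we work over $\ZZ$, and obtain other rings by derived base change. Line bundles are normalized so that $H^0(Fl_n,\mc O(\lambda))=\bS_\lambda(\ZZ^n)$ for a partition $\lambda$. Serre duality, followed by the identification of the flag varieties of a module and of its dual, gives an isomorphism of complexes of abelian groups
\begin{equation}\label{eq:reverse}
 \ang{x_n,\dots,x_1}\simeq\ang{x_1,\dots,x_n}^\vee\left[-\tbinom n2\right].
\end{equation}
For a set $I$ of $n$ integers, let $I^\uparrow$ and $I^\downarrow$ be its increasing and decreasing listings. By Kempf vanishing and Serre duality, $\ang{I^\downarrow}$ is the induced module and $\ang{I^\uparrow}[\binom n2]$ is the Weyl module, both of highest weight $I^\downarrow-\rho$.

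Let $x,y$ be words of the same length, and let $C$ be a perfect complex of abelian groups. Pushing forward along the flag bundle that corresponds to a block of consecutive letters, we obtain for all words $u,v$ the implication
\begin{equation}\label{eq:local}
 \ang x\simeq C\oo\ang y\text{ equivariantly}\quad\Longrightarrow\quad\ang{u,x,v}\simeq C\oo\ang{u,y,v}.
\end{equation}
We write $\asc(x)$ for the number of pairs $i<j$ with $x_i<x_j$.

\begin{lemma}\label{lem:window}
Suppose that $x\in\ZZ^n$ has entries in the interval $[\alpha,\beta]$.
\begin{enumerate}
 \item The weights of the cohomology of $\ang x$ have entries in $[\alpha,\beta-n+1]$. The same holds over any field.
 \item Let $\beta=\alpha+n$, and let $y\in[\alpha,\beta]^n$ be strictly decreasing with the same sum as $x$. Then $\ang x\simeq C\oo\ang y$ equivariantly, for some perfect complex $C$. If $x$ is a rearrangement of $y$, then $C=\ZZ[-\asc(x)]$.
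\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi+\rho$ be the weakly decreasing rearrangement of $x$. Over a field, Andersen's strong linkage theorem says that every composition factor of the cohomology of $\ang x$ has highest weight $\leq\chi$. It also says that if $\chi$ is dominant, then the simple module of highest weight $\chi$ occurs exactly once, in degree $\asc(x)$ (see \cite{And} and \cite[II.6.13--16]{Jan}). This gives (1) over fields, as in \cite[Theorem~3.1]{RV1}. It follows over $\ZZ$ because the weight spaces of $\ang x$ are perfect complexes.

In (2), the module $\Lambda=\ang y$ is an exterior power tensored with $\det^\alpha$. Let $\varpi$ be its highest weight. By (1), the weights of each cohomology module $A$ of $\ang x$ are permutations of $\varpi$. Frobenius reciprocity gives a map $A\to A_\varpi\oo\Lambda$ which is bijective in weight $\varpi$, and therefore in all weights. As $\Lambda$ is both a Weyl module and an induced module, we have $\RHom_{\GL_n}(\Lambda,A_\varpi\oo\Lambda)=A_\varpi$. By induction on the number of non-zero cohomology modules, the evaluation map
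\[\RHom_{\GL_n}(\Lambda,\ang x)\oo\Lambda\lra\ang x\]
is an isomorphism, and we let $C$ be the first factor. If $x$ is a rearrangement of $y$, then after base change to any field the cohomology of $C$ is one-dimensional and lies in degree $\asc(x)$. Hence $C=\ZZ[-\asc(x)]$.
\end{proof}

For $\lambda\in\ZZ^n$ with $|\lambda|=0$, the complex $\RG_{st}(\lambda)$ is the cohomology of $\mc O(\lambda,0,\dots,0)$, with sufficiently many zeros. For a partition $\lambda$, its relation to projective space is $H^j_{st}(\bS_\lambda)=H^j\RG_{st}(-|\lambda|,\lambda)$. We let $B_n\subset\GL_n$ denote the Borel subgroup.

\begin{lemma}\label{lem:stable}
If $\lambda\in\ZZ^n$ and $|\lambda|=0$, then $\RG_{st}(\lambda)=\RG(B_n,\lambda)$. This complex is unchanged by adding zeros at either end of $\lambda$, and it equals $\ang{\lambda+\rho}$ when $\lambda+\rho$ has non-negative entries.
\end{lemma}

\begin{proof}
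The complex $\RG(B_n,\lambda)$ is the torus-invariant part of the Hochschild complex of the unipotent radical. It has a basis of tensors of monomials in the root coordinates, with total weight $-\lambda$. After adding a zero at one end, the new simple root has coefficient zero in $\lambda$, so no new coordinate can occur and the complex is unchanged.

If $\lambda+\rho$ is non-negative, then by Lemma~\ref{lem:window}(1) the cohomology of $\ang{\lambda+\rho}$ has only the weight $0$. The preceding proof with $\Lambda=\ZZ$ gives $\ang{\lambda+\rho}=\RG(\GL_n,\ang{\lambda+\rho})=\RG(B_n,\lambda)$. This applies to any $\lambda$ once enough zeros have been appended.
\end{proof}

Adding $\max|\lambda_i|$ zeros at both ends of $\lambda$ makes $\lambda+\rho$ balanced.

\section{Sheaf cohomology and Koszul--Ringel duality}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}, whose notation we keep.

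\medskip

\noindent{\bf The proof strategy.} We resolve $M(\mc R)$ by a complex that extends from $Y^\circ$ to the affine space $Y$. Its $H$-equivariant cohomology on $Y$ is a complex $F(W)$ of polynomial functors of $W$, and $\gamma$ is given by restriction to $Y^\circ$. Local cohomology then controls the failure of $\gamma$ to be an isomorphism. The main point is to identify $\LXi(F)$ with a shift of $\mc K_M$. Both are computed by bicosimplicial modules, and we show that their diagonals are isomorphic.

\subsection{Restriction to the surjective locus}

The second assertion below is a form of the window argument used for Grassmannians in \cite{Efi}.

\begin{lemma}\label{lem:restrict}
Let $A$ be a rational $H$-module, and let $\mc A$ be the associated sheaf on $Fl$. The restriction map $\RG(H,A\oo\kk[Y])\to\RG(Fl,\mc A)$ is bijective on $H^j$ for $j<s$ and injective for $j=s$. If the weights of $A$ have entries $\geq-s$, then it is a quasi-isomorphism.
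\end{lemma}

\begin{proof}
Let $Z=Y\setminus Y^\circ$. The fibre of the restriction map is
\[\mc Z_H(A)=\RG\bigl(H,\RG_Z(Y,A\oo\mc O_Y)\bigr).\]
We need $H^j\mc Z_H(A)=0$ for $j\leq s$ in general, and for all $j$ under the hypothesis on weights. All the schemes are defined over $\ZZ$, so we may forget the $\kk$-module structure and take $\kk=\ZZ$. Both vanishing statements pass to extensions and to filtered colimits. If $A$ is torsion-free, then $H^j\mc Z_H(A)\oo\mathbb Q=H^j\mc Z_H(A\oo\mathbb Q)$, and the $p$-torsion of $H^j\mc Z_H(A)$ is a quotient of $H^{j-1}\mc Z_H(A/pA)$. We may therefore assume that $A$ is finite dimensional over a field. The first assertion now holds because $Z$ has codimension $s+1$ in the smooth variety $Y$.

For the second, let $B\subseteq H$ be a Borel subgroup containing the diagonal torus, and let $G=\GL(Q)$. Kempf vanishing and the tensor identity give
\[\mc Z_H(A)=\mc Z_B(A)=\mc Z_G\left(\mathbf R\mathrm{ind}_B^GA\right).\]
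Filtering $A$ by characters and using Lemma~\ref{lem:window}(1), we see that the weights of the cohomology of $\mathbf R\mathrm{ind}_B^GA$ have entries $\geq-s$. By induction on the dominance order, it suffices to treat the case when $H=G$ and $A$ is the induced module of a dominant weight $\alpha$ with $\alpha_r\geq-s$.

In this case $A\oo\kk[Y]$ has a good filtration, so $\RG(G,A\oo\kk[Y])$ lies in degree~$0$. The target of the restriction map is the cohomology of the line bundle $\mc O(\alpha,0^s)$ on $Y^\circ/B$. If $\alpha_r\geq0$, it lies in degree $0$ by Kempf vanishing. If $-s\leq\alpha_r<0$, it vanishes, because the line bundle has degree $\alpha_r$ on the fibres of the $\PP^s$-bundle that forgets $\mc R_0$. Both complexes are thus concentrated in degree $0$, where they agree by the first assertion.
\end{proof}

\subsection{A polynomial model for sheaf cohomology}

For the moment, let $W$ be any finitely generated projective module, and let $Y=\Hom(W,Q)$. We define a cosimplicial $t$-flag $\mc C^\bullet$ of vector bundles on $Y$ by
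\[\mc C^m_i=\left\{(w,q_0,\dots,q_m)\in W\oplus Q^{\oplus[m]}:\ \phi(w)+q_0+\cdots+q_m\in Q_i\right\},\]
and we set $C^m(W)=\Gamma(Y,M(\mc C^m))$. This is a cosimplicial $H$-module which is functorial in $W$. Indeed, a map $f:W\to W'$ induces $\Hom(W',Q)\to\Hom(W,Q)$, along with the map of flags $(w,q)\mapsto(f(w),q)$.

Replacing the coordinate $q_0$ by $\phi(w)+\sum q_j$ makes the flag $\mc C^m$ constant. Therefore
\begin{equation}\label{eq:terms}
 M(\mc C^m)\simeq A^m\oo\mc O_Y,\qquad\text{where }A^m=M\left((W\oplus Q^{\oplus m}\oplus Q_i)_{0\leq i\leq t}\right),
\end{equation}
$H$-equivariantly and naturally in $W$. In particular $C^m(W)=A^m\oo\Sym(W\oo Q^\vee)$ is a direct sum of strict polynomial functors of $W$.

The part of $A^m$ of degree $i$ in $W$ has weight $a+d-i$ for the scalars in $H$, while $\Sym^j(W\oo Q^\vee)$ has weight $-j$. So the scalars act with weight $d+a-e$ on the part of $C^m(W)$ of degree $e$, and this part has no $H$-cohomology unless $e=d+a$. Using the Hochschild complex, we may thus regard
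\[F(W)=\RG\left(H,C^\bullet(W)\right)\]
as a complex of strict polynomial functors of degree $d+a$.

\begin{proposition}\label{prop:key}
There is a natural isomorphism $\LXi(F)\simeq\mc K_M[a]$.
\end{proposition}

\begin{proof}
Let $U=\Hom(V,Q)$ and $E=E(V)$. We let $U$ act on $U^{[m]}$ by simultaneous translation, and we consider the two bicosimplicial $H$-modules
\[C^m\bigl(\wt V^{m'}\bigr)\qquad\text{and}\qquad\bigl(\kk[U^{[m']}]\oo M(\wt E^m)\bigr)^U.\]
The second consists of the homogeneous cochains of $U$ with values in $M(\wt E^m)$. By Lemma~\ref{lem:model}, applying $\RG(H,-)$ to the two total complexes gives
\[\LXi(F)(V)[-d-a]\qquad\text{and}\qquad\mc K_M(V)[-d]\]
respectively. By the Eilenberg--Zilber theorem \cite{DP}, it is enough to identify the diagonals $m=m'$, equivariantly for $H$ and naturally in $V$.

The map
\[U^{[m]}\lra\Hom(\wt V^m,Q),\qquad(u_j)\longmapsto\Bigl((v_j)\mapsto\sum_ju_j(v_j)\Bigr),\]
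is a trivial $U$-torsor. Over the point $(u_j)$, the pull-back of $\mc C^m$ is the flag with terms
\[\Bigl\{(q_j,v_j)_{j\in[m]}:\ \sum_jv_j=0,\quad\sum_j\bigl(q_j+u_j(v_j)\bigr)\in Q_i\Bigr\}.\]
Since $E_{i-1}=Q_i$ for $0\leq i\leq t$, the substitution
\begin{equation}\label{eq:substitution}
 q'_j=q_j+u_j(v_j)
\end{equation}
identifies this pull-back with the constant flag $\wt E^m$. Translation by $u\in U$ becomes $(q'_j,v_j)\mapsto(q'_j+u(v_j),v_j)$, which is the given action of $U$ on $\wt E^m$. Descent along the torsor yields
\[C^m(\wt V^m)=\bigl(\kk[U^{[m]}]\oo M(\wt E^m)\bigr)^U.\]

It remains to compare the structure maps for $\theta:[m]\to[m']$. On either side, one pulls back along $(u_j)_{j\in[m']}\mapsto(u_{\theta(i)})_{i\in[m]}$ and then applies $M(\theta_*)$. These operations commute with \eqref{eq:substitution}, because
\[\sum_{\theta(i)=j}\bigl(q_i+u_{\theta(i)}(v_i)\bigr)=(\theta_*q)_j+u_j\bigl((\theta_*v)_j\bigr).\]
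Finally, the torsor and the substitution are $H$-equivariant and natural in $V$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:key}, the complex $\mc K_M$ has degree $d+a$, and $F=\Theta(\mc K_M)[a]$. We return to $W=\kk^{r+s}$. On $Y^\circ$, the map $w\mapsto(w,0)$ embeds $\mc R$ into $\mc C^\bullet$. If $\sigma$ is a local section of $\phi$, then
\[(w,q_0,\dots,q_m)\longmapsto\bigl(w+\sigma(q_0+\cdots+q_m),q_0,\dots,q_m\bigr)\]
identifies $\mc C^\bullet_i$ with $\mc R_i\oplus Q^{\oplus[\bullet]}$ for all $i$. The embedding is therefore locally a homotopy equivalence of cosimplicial flags, and $M(\mc C^\bullet)$ is a right resolution of $M(\mc R)$ on $Y^\circ$. We define $\gamma$ to be the restriction map
\[F(W)=\RG\bigl(H,\Gamma(Y,M(\mc C^\bullet))\bigr)\lra\RG\bigl(H,\RG(Y^\circ,M(\mc C^\bullet))\bigr)=\RG\bigl(Fl,M(\mc R)\bigr).\]
It is $\GL(W)$-equivariant and natural in $M$.

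The terms \eqref{eq:terms} sit in degrees $m\geq0$. Applying Lemma~\ref{lem:restrict} to each $A^m$ shows that the fibre of $\gamma$ has no cohomology in degrees $\leq s$, which is (1). Each $H$-weight of $A^m$ is the sum of a weight of the action on $M$ and a vector with non-negative entries, so the same lemma gives (2).

For (3), let $X$ be the flag in $W$ given by a coordinate point of $Fl$. An equivariant vector bundle corresponds to a representation $A$ of $\Aut(X)$ that is finitely generated and projective over $\kk$. We have $\kk[\Aut X]=\kk[\End X][\det^{-1}]$, so for $c\gg0$ the action on $A\oo(\det W)^c$ extends to the monoid $\End(X)$. This makes it a finite direct sum of modules $A_d$ over the algebras $D^d\End(X)$. The functor
\[M_d=D^d\Hom(X,-)\oo_{D^d\End(X)}A_d\]
satisfies $M_d(X)=A_d$. With the trivial $H$-action it satisfies (2), and $M_d(\mc R)$ is the bundle with fibre $A_d$.\qed

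\medskip

For $M(X)=A\oo\mc P(X_0)$ the twist in (3) can be made more explicitly: one replaces $A$ by $A\oo(\det Q)^c$ and $\mc P$ by $\mc P\oo(\bw^s)^{\oo c}$.

\begin{example}\label{ex:sharp}
Let $M$ be the constant functor with value $\Sym^{s+1}(Q^\vee)$. Its weights have entries $\geq-s-1$, and $\mc K_M=0$ because $d+a<0$. The cohomology of $M(\mc R)$ is that of $\mc O(0^{r-1},-s-1,0^s)$, which by Lemma~\ref{lem:window}(2) is $\bw^{s+1}W^\vee$ in degree $s$. So neither bound in Theorem~\ref{thm:main} can be relaxed.
\end{example}

\subsection{The cotangent bundle}

\begin{proof}[Proof of Corollary~\ref{cor:Omega}]
The bundle $\Omega_{Fl}$ consists of the endomorphisms of $W$ that kill $\mc R_0$ and send each $\mc R_{i+1}$ into $\mc R_i$. Factoring them through $\phi$ gives $\Omega_{Fl}=\Hom(E(0),\mc R)$. Hence $\mc P(\Omega_{Fl}\oo V)=M(\mc R)$ for
\[M=\mc P\circ\Hom\left(E(0)\oo V^\vee,-\right),\]
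where $H$ acts through $E(0)$. Here $a=-d$, and the weights have entries $\geq-d$. The complex $\mc K_M$ has degree zero, so it equals its value at the zero module. Since $\End(E(0))=\mf h$, this value is $\RG(H,\LXi(\mc P)(\mf h^\vee\oo V))$ by \eqref{eq:composite}. Theorem~\ref{thm:main} now gives every assertion except the last one; for $\PP^N$ we take $H=\GL_1$ and $s=N$.

It remains to show that over a field the map is not surjective for $j=N$, when $d>N$ and $\mc P(\Omega\oo V)\neq0$. Consider the non-zero bundle $\mc G=\mc P(\Omega\oo V)^\vee\oo\omega_{\PP^N}$. It is obtained by applying the Kuhn dual of $\mc P$ to the globally generated bundle $\mc R_0^\vee\oo V^\vee$ and twisting by $\mc O(d-N-1)$, so it is globally generated. The one-parameter subgroup that scales the line $W/\mc R_0$ at a point acts on the fibre of $\mc G$ with weight $d-N\neq0$. Therefore $\GL(W)$ acts non-trivially on $H^0(\mc G)$, and on its Serre dual $H^N(\mc P(\Omega\oo V))$. It acts trivially on $\mathbf L_{d-N}\Xi(\mc P)(V)$, which proves the claim.
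\end{proof}

\section{Cyclic symmetry and extensions between Weyl functors}\label{sec:cyclic}

In this section we prove Theorems~\ref{thm:cyclic} and~\ref{thm:Ext}. All the complexes involved are perfect and commute with base change, so we work over $\ZZ$.

\subsection{Rotating a balanced word}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $y$ be the decreasing listing of $[0,n-1]\setminus\{x_1\}$. The words $(x_2,\dots,x_n)$ and $y$ have length $n-1$, entries in $[0,n-1]$, and equal sums. By Lemma~\ref{lem:window}(2) we have $\ang{x_2,\dots,x_n}\simeq C\oo\ang y$ for some $C$. Using \eqref{eq:local}, and then Lemma~\ref{lem:window}(2) for two rearrangements of $\rho$, we get
\[\ang{x}\simeq C\oo\ang{x_1,y}\simeq C[-(n-1-x_1)],\qquad\ang{x_2,\dots,x_n,x_1}\simeq C\oo\ang{y,x_1}\simeq C[-x_1].\]
This is the first assertion. Combined with \eqref{eq:reverse}, it shows that the dihedral group preserves non-vanishing.

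For the converse, consider the balanced words $x$ with letters $0,0,3,3,4,\dots,n-1$. Place the positions at the vertices of an $n$-gon. We claim that $\ang x\neq0$ exactly when the chord joining the two $0$'s crosses the chord joining the two $3$'s. If $n>4$, we rotate the letter $n-1$ to the front. Then $x-\rho$ begins with $0$, and we may delete that letter by Lemma~\ref{lem:stable}. This reduces the claim to $n=4$, where $x$ is a rotation of $(0,0,3,3)$ or of $(3,0,3,0)$. The first has no cohomology, since $\ang{0,0}=0$. The second gives $\RG_{st}(-2,2)=(\ZZ/2\ZZ)[-2]$, the stable cohomology of $\Sym^2$ computed in \cite[Section~3.1]{RV2}.

A permutation that preserves non-vanishing therefore preserves crossings. The sides of the $n$-gon are the chords that cross no other chord, so they are preserved as well, and the permutation is dihedral.
\end{proof}

\subsection{Extension groups as cohomology of balanced words}

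Let $\lambda,\mu$ be partitions of $d$ with at most $s$ rows and $r$ columns, and let $n=r+s$. We define subsets of $[0,n-1]$ by
\[I(\mu)=\{s-1+j-\mu'_j:\ 1\leq j\leq r\},\qquad J(\lambda)=\{\lambda_i+s-i:\ 1\leq i\leq s\}.\]
The concatenation of their listings is a balanced word. The next statement uses only the case of Theorem~\ref{thm:main} that can also be extracted from \cite{Efi}.

\begin{proposition}\label{prop:word}
We have $\ang{I(\mu)^\uparrow,J(\lambda)^\uparrow}\simeq\RHom(\bW_\mu,\bW_\lambda)\left[-d-\binom r2-\binom s2\right]$.
\end{proposition}

\begin{proof}
We push the line bundle forward to the Grassmannian of rank $r$ quotients of $\ZZ^n$. By Section~\ref{subsec:line}, the result is $M(\mc R)[-\binom r2-\binom s2]$, where $t=1$ and
\[M(X)=(\bS_{\mu'}Q)^\vee\oo\bW_\lambda(X_0).\]
Here $a=-d$, and the weights have entries $\geq-\mu'_1\geq-s$. Theorem~\ref{thm:main}(2) and \eqref{eq:APR} show that the cohomology of $M(\mc R)$ is $\RHom_{\GL(Q)}(\bS_{\mu'}Q,\bS_{\lambda'}Q)[-d]$. We conclude using \eqref{eq:Extsym}.
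\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ext}]
For (1), the sum of $n-1-2i$ over $i\in I(\mu)$ is $2d-rs$. Rotating these letters to the end in Proposition~\ref{prop:word} gives
\[\ang{J(\lambda)^\uparrow,I(\mu)^\uparrow}\simeq\RHom(\bW_\mu,\bW_\lambda)\left[d-\tbinom n2\right].\]
By \eqref{eq:reverse} we get $\ang{I(\mu)^\downarrow,J(\lambda)^\downarrow}\simeq\RHom(\bW_\mu,\bW_\lambda)^\vee[-d]$. Subtracting $\rho$ from this last word gives the weight in the statement, so Lemma~\ref{lem:stable} applies.

For (2), we write $\mathbf E(u,v)=\RHom(\bW_{(a^{z+v})},\bW_{((a+u)^v,1^c)})$, and we set
\[n=a+u+z+v,\qquad\sigma=\tbinom a2+\tbinom u2+\tbinom z2+\tbinom v2.\]
With $r=a+u$ and $s=z+v$, the two sets in Proposition~\ref{prop:word} are $I_1\cup I_2$ and $J_1\cup J_2$, where
\[I_1=[0,a-1],\quad I_2=[n-u,n-1],\quad J_1=[0,z]\setminus\{z-c\},\quad J_2=[n-v,n-1].\]
Exchanging $u$ and $v$ exchanges $I_2$ and $J_2$. We obtain
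\begin{align}
 \ang{I_1^\uparrow,I_2^\uparrow,J_1^\uparrow,J_2^\uparrow}&\simeq\mathbf E(u,v)[-a(n-a)-\sigma-zv],\label{eq:Euv}\\
 \ang{I_1^\uparrow,J_2^\uparrow,J_1^\uparrow,I_2^\uparrow}&\simeq\mathbf E(v,u)[-a(n-a)-\sigma-zu].\label{eq:Evu}
\end{align}
In \eqref{eq:Evu} we rotate $I_1$ to the end, which shifts the complex by $a(n-a)$. Each of the four blocks is an interval with at most one point removed. By Lemma~\ref{lem:window}(2) and \eqref{eq:local}, listing all of them in decreasing order gives a further shift by $\sigma$. Thus
\[\ang{J_2^\downarrow,J_1^\downarrow,I_2^\downarrow,I_1^\downarrow}\simeq\mathbf E(v,u)[-zu].\]
This word is the reverse of the one in \eqref{eq:Euv}. Since $\binom n2=\sigma+a(n-a)+zu+zv+uv$, formula \eqref{eq:reverse} identifies its cohomology with $\mathbf E(u,v)^\vee[-zu-uv]$. Hence $\mathbf E(v,u)\simeq\mathbf E(u,v)^\vee[-uv]$.
\end{proof}

\begin{example}\label{ex:hooks}
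We recover the invariance of $\Ext$ groups under sliding hooks \cite{RV2}. Let $\lambda=(A,1^B)$ and $\mu=(a,1^b)$ have the same size, with $A\geq a\geq2$, and take $r=A$, $s=b+1$. The word in Proposition~\ref{prop:word} is $(0,s,I^\uparrow,J^\uparrow,n-1)$, where
\[I=[s+1,n-1]\setminus\{a+b\},\qquad J=[0,s-1]\setminus\{b-B\}.\]
Both $\{s\}\cup I$ and $J\cup\{s\}$ are intervals with one point removed. So we can move the letter $s$ past $I$ and then past $J$, at the cost of a shift by $|I|-|J|=r-s-1$. The new word is the one for $(A-1,1^{B+1})$ and $(a-1,1^{b+1})$, with $(r,s)$ replaced by $(r-1,s+1)$. The shift in Proposition~\ref{prop:word} also changes by $r-s-1$, so the two $\Ext$ complexes are isomorphic.
\end{example}

\section{A duality for the stable cohomology of Schur functors}\label{sec:transpose}

We now prove Theorem~\ref{thm:transpose}, and we may assume that $\kk$ is algebraically closed. We put
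\[b=|\nu|,\qquad d=\ell+b,\qquad\lambda=(1^\ell)+\nu,\qquad\mu=(1^m)+\nu'.\]
We will compute both sides of the theorem on $\PP^m$, which lies outside the stable range for $\bS_\mu$.

Let $W$ have basis $e_0,\dots,e_m$ and dual basis $z_0,\dots,z_m$. Let $\PP$ be the space of lines in $W$, and let $K\subset\GL(W)$ be the stabilizer of the point $o$ given by $L=\kk e_0$. The maximal ideal $\mf m$ of $o$ is generated by $y_i=z_i/z_0$ for $1\leq i\leq m$, and the cotangent space is $\mf u=L\oo(W/L)^\vee$. We set $T=\bS_{\nu'}\mf u$, so that $\bS_\mu\mf u=T\oo\det\mf u$.

We will use the following consequence of the Hochschild complex.
\begin{itemize}
 \item[$(*)$] Let $G=G_0\ltimes U$, and suppose that a central one-parameter subgroup of $G_0$ acts on $\kk[U]$ with weights $\leq0$. If it acts on a $G$-module $A$ with weights $<0$, then $\RG(G,A)=0$.
\end{itemize}
We grade $K$-modules by the one-parameter subgroup that scales $e_0$. Each $y_i$ has degree $1$, and $T$ has degree $b$. The unipotent radical of $K$ does not lower degrees, so $A_{\geq-b}$ is a submodule of any $K$-module $A$. Applying $(*)$ to the quotient gives
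\begin{equation}\label{eq:truncate}
 \RG(K,T\oo A)=\RG(K,T\oo A_{\geq-b}).
\end{equation}

For $c\in\ZZ$ we consider the $K$-module of jets
\[\mc J_c=L^c\oo\left(\mc O(c)/\mf m^{b+1}\mc O(c)\right).\]
The frame $z_0^c$ identifies it with $\kk[y_1,\dots,y_m]/\mf m^{b+1}$. The action of the Levi subgroup does not depend on $c$, and the unipotent element $z_0\mapsto z_0+\sum u_iz_i$ acts by
\[y^\alpha\longmapsto y^\alpha\Bigl(1+\sum u_iy_i\Bigr)^{c-|\alpha|}.\]
Since $q>b$ is a power of $p$, we have $(1+\sum u_iy_i)^q\equiv1$ modulo $\mf m^{b+1}$. It follows that
\begin{equation}\label{eq:jets}
 \mc J_c\simeq\mc J_{c+q}\qquad\text{for all }c\in\ZZ.
\end{equation}
The two sides of the theorem correspond to two values of $c$.

\begin{lemma}\label{lem:positive}
We have $\RG(K,T\oo\mc J_d^\vee)\simeq\RHom(\bW_{\lambda'},D^d)$.
\end{lemma}

\begin{proof}
The partition $\lambda'=(\ell,\nu')$ has at most $m+1$ parts, so we may compute the right side over $\GL(W)$. By Kempf vanishing, $(\bW_{\lambda'}W)^\vee$ is the derived induction from $K$ of $L^{-\ell}\oo\bS_{\nu'}((W/L)^\vee)=L^{-d}\oo T$. Hence
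\[\RHom(\bW_{\lambda'},D^d)=\RG\left(K,T\oo L^{-d}\oo D^dW\right).\]
The dual of $L^{-d}\oo D^dW$ is $L^d\oo H^0(\PP,\mc O(d))$, the space of polynomials of degree at most $d$ in the $y_i$. As $d\geq b$, its quotient by the terms of degree $>b$ is $\mc J_d$. Therefore $(L^{-d}\oo D^dW)_{\geq-b}=\mc J_d^\vee$, and we conclude by \eqref{eq:truncate}.
\end{proof}

\begin{lemma}\label{lem:negative}
We have $\RG(K,T\oo\mc J_{-m-1}^\vee)\simeq\RG_{st}(-|\mu|,\mu)[m]$.
\end{lemma}

\begin{proof}
Let $\mc D=H^m_o(\PP,\mc O)$ be the local cohomology at $o$. The residue pairing is $K$-invariant, and it identifies the annihilator of $\mf m^{b+1}$ in $\mc D$ with the dual of $\omega_\PP/\mf m^{b+1}\omega_\PP$. The canonical bundle has fibre $\det\mf u$ at $o$, and it equals $\mc O(-m-1)$ up to a character of $\GL(W)$. Thus $(\det\mf u\oo\mc D)_{\geq-b}=\mc J_{-m-1}^\vee$, and \eqref{eq:truncate} gives
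\[\RG(K,T\oo\mc J_{-m-1}^\vee)=\RG(K,\bS_\mu\mf u\oo\mc D).\]

Since $\RG(\PP,\mc O)=\kk$, there is an exact triangle of complexes of $K$-modules
\[\mc D[-m]\lra\kk\lra\RG(\PP\setminus\{o\},\mc O).\]
We have $\PP\setminus\{o\}=K/K'$, where $K'$ is the stabilizer of the two lines $\kk e_0$ and $\kk e_1$. After tensoring with $\bS_\mu\mf u$, the $K$-cohomology of the third term is therefore $\RG(K',\bS_\mu\mf u)$. We claim that it vanishes. The one-parameter subgroup that scales $e_1$ is central in the Levi subgroup $\GL_1\times\GL_1\times\GL_{m-1}$ of $K'$. It has weights $\leq0$ on the coordinate ring of the unipotent radical $\Hom(\kk^{m-1},\kk e_0\oplus\kk e_1)$. Its weights on $\mf u$ are $-1,0,\dots,0$, so its weights on $T\oo\det\mf u$ are negative. The claim follows from $(*)$.

We conclude that $\RG(K,\bS_\mu\mf u\oo\mc D)=\RG(K,\bS_\mu\mf u)[m]$. By Kempf vanishing for the Levi subgroup of $K$, we have $\RG(K,\bS_\mu\mf u)=\RG(B_{m+1},(-|\mu|,\mu))$. This equals $\RG_{st}(-|\mu|,\mu)$ by Lemma~\ref{lem:stable}.
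\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transpose}]
The hypothesis says that $d\equiv-m-1$ modulo $q$, so $\mc J_d\simeq\mc J_{-m-1}$ by \eqref{eq:jets}. Lemmas~\ref{lem:positive} and~\ref{lem:negative} then give $\Ext^i(\bW_{\lambda'},D^d)\simeq H^{i+m}_{st}(\bS_\mu)$ for all $i$. Using Theorem~\ref{thm:Ext}(1) and \eqref{eq:Extsym}, we obtain
\[H^j_{st}(\bS_\lambda)^\vee\simeq\Ext^{d-j}\left(\bw^d,\bW_\lambda\right)\simeq\Ext^{d-j}\left(\bW_{\lambda'},D^d\right)\simeq H^{d+m-j}_{st}(\bS_\mu).\]
Since $d+m=\ell+m+|\nu|$, this is the desired statement.
\end{proof}

\end{document}
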